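# Cutting out cycles: a short proof of the Quas–Siefken theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quas and Siefken proved that an open and dense set of super-continuous functions on a full shift have a unique maximizing measure, carried by a periodic orbit. We give an elementary, self-contained proof by induction on the length of a word. It uses no Mañé lemma, no fixed point theorem and no ergodic theorem, and it needs only a weaker hypothesis.

## 1. Statement and background

Let $\mathcal A$ be a finite alphabet and $T$ the shift on $\Omega=\mathcal A^{\{0,1,2,\dots\}}$. Fix numbers $A_0\ge A_1\ge\dots>0$ tending to $0$. For $F:\Omega\to\mathbb R$, put

$$
\operatorname{var}_nF=\sup\{|F(x)-F(x')| : x_i=x'_i\text{ for }0\le i<n\},
\qquad
L(F)=\sup_{n\ge0}\frac{\operatorname{var}_nF}{A_n}.
$$

Let $C_A$ be the space of functions with $L(F)<\infty$, normed by $\|F\|_\infty+L(F)$. Its elements are called *super-continuous* when $A_{n+1}/A_n\to0$.

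A measure is *maximizing* for $F$ if it maximizes $\int F\,d\mu$ among $T$-invariant Borel probability measures. For a periodic point $y$, let $\mu_y$ be the invariant probability measure on its orbit. Let $P_y$ be the set of $F\in C_A$ whose unique maximizing measure is $\mu_y$, and let $P_y^\circ$ be its interior. Write

$$R_k=\sum_{j>k}A_j .$$

**Theorem.** *If $\liminf_{k\to\infty}R_k/A_k=0$, then $\bigcup_{y\text{ periodic}}P_y^\circ$ is dense in $C_A$.*

If $A_{n+1}/A_n\to0$, then $R_k\le 2A_{k+1}$ for large $k$, so $R_k/A_k\to0$. The Theorem therefore contains the main theorem of Quas and Siefken [QS] in full.

### Previous results

The proof in [QS] builds on Yuan and Hunt [YH]. It first establishes the Mañé–Conze–Guivarc'h lemma in $C_A$, with norm estimates, by a fixed point argument. It then closes up a minimal recurrence of a maximizing orbit and perturbs the function. Finally it applies the fixed point argument to the perturbed function and estimates the excursions of optimal backward orbits.

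Contreras [C] proved the corresponding theorem for Lipschitz functions and expanding maps, which covers the harder case $A_n=\theta^n$. The most direct proof I know is that of Huang, Lian, Ma, Xu and Zhang [HLMXZ], also presented by Bochi [B]. It uses the Mañé lemma, the Bressaud–Quas closing lemma [BQ], repeated cutting of a periodic orbit, and an excursion estimate. For super-continuous functions a minimal recurrence can replace the two middle steps, but the first and last remain.

Another line of work proves the stronger property of prevalence. Bochi and Zhang [BZ] used Haar expansions and a gap criterion for cycles in de Bruijn graphs. They treat two symbols and assume $A_{n+1}/A_n=O(2^{-2^{n+2}})$. Ding, Li and Zhang [DLZ] relaxed this to $O(\theta^n)$ with $\theta<1/4$. Neither condition covers all the sequences in [QS]. Hao, Koval and Li [HKL] recently proved prevalence for $A_n=\theta^n$ by a much longer argument.

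### What is new

The contribution is the proof. We take the best of the finitely many cycles of one de Bruijn graph and penalize the edges outside it. We then shorten an arbitrary periodic word by cutting out one *penalized* cycle at a time. Each cut causes an error of order $R_k$ and removes a penalty of order $A_k$, so it increases the Birkhoff sum. This induction replaces both the Mañé lemma and the excursion estimate.

The proof also gives the weaker hypothesis above, a locally constant perturbation, and an exact description of $P_y^\circ$ (Section 3).

Several ingredients are borrowed. Penalizing points away from a periodic orbit is the strategy of [YH, QS]. Comparing de Bruijn cycles comes from [BZ], and condition (3) below is a relative of the criteria in [BZ, HKL]. Splitting a periodic orbit at a close return is standard; see [HLMXZ, HKL]. No result of these papers is used.

## 2. Proof of the Theorem

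Let $f\in C_A$ and $\varepsilon>0$. By hypothesis $R_0<\infty$, and we can fix $k\ge1$ with

$$2\,(L(f)+\varepsilon)\,R_k<\varepsilon A_k. \tag{1}$$

### Words and walks

Write $S_nF=\sum_{i=0}^{n-1}F\circ T^i$. For a nonempty word $w$, let $w^\infty=www\cdots$ and

$$F[w]=S_{|w|}F(w^\infty).$$

This number is unchanged by cyclic rotation of $w$. For the empty word, set $F[w]=0$.

Suppose that $x$ and $T^nx$ have the same first $m\ge0$ symbols, and let $w=x_0\cdots x_{n-1}$. Then $x$ and $w^\infty$ have the same first $n+m$ symbols. Comparing the sums term by term gives

$$|S_nF(x)-F[w]|\le\sum_{j=m+1}^{m+n}\operatorname{var}_jF\le L(F)\,R_m. \tag{2}$$

This inequality also holds, trivially, for $n=0$.

The de Bruijn graph has the words of length $k$ as vertices. Each word of length $k+1$ is an edge from its first $k$ symbols to its last $k$ symbols. A point $x$ traces the walk with vertices $v_i=x_i\cdots x_{i+k-1}$.

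The *walk of a word* $w$ is the closed walk formed by the first $|w|$ steps traced by $w^\infty$. If $v_s=v_t$ along the walk of a point $x$, with $s<t$, then the stretch $v_s,\dots,v_t$ is the walk of the word $x_s\cdots x_{t-1}$.

Call a nonempty word $c$, or its walk, a *cycle* if the vertices $v_0,\dots,v_{|c|-1}$ of that walk are distinct. One-letter words are cycles, and every cycle has length at most $|\mathcal A|^k$. So the set of cycles is finite and nonempty.

### Step 1. The perturbation

Choose a cycle $\gamma$ maximizing $f[\gamma]/|\gamma|$, and put $y=\gamma^\infty$. Call a word *bad* if its walk uses an edge outside $\gamma$.

The cycle $\gamma$ has exactly one edge leaving each of its vertices. Hence the walk of a word $w$ that is not bad goes round $\gamma$ a whole number of times. For such a word, $F[w]=|w|\int F\,d\mu_y$ for every $F$.

Let $B$ be the set of points $x$ whose first edge $x_0\cdots x_k$ is outside $\gamma$, and put

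$$g=f-\varepsilon A_k\mathbf 1_B .$$

Since $\operatorname{var}_n\mathbf 1_B$ is at most $1$ for $n\le k$ and is $0$ for $n>k$, we have $L(A_k\mathbf 1_B)\le1$. Thus $L(g)\le L(f)+\varepsilon$ and $\|g-f\|\le\varepsilon(1+A_0)$.

Let $U$ be the set of $F\in C_A$ such that

$$F[c]+2L(F)R_k<|c|\int F\,d\mu_y\qquad\text{for every bad cycle }c. \tag{3}$$

These are finitely many strict inequalities between continuous functions of $F$, so $U$ is open. Every bad cycle $c$ satisfies

$$g[c]+\varepsilon A_k\le f[c]\le|c|\int f\,d\mu_y=|c|\int g\,d\mu_y ,$$

so $g\in U$ by (1). As $\varepsilon$ is arbitrary, it remains to show that $U\subset P_y$.

### Step 2. A bad word contains a bad cycle

**Lemma.** *Every bad word $w$ has a cyclic rotation $cu$, with $u$ possibly empty, such that $c$ is a bad cycle and the points $(cu)^\infty$ and $(uc)^\infty$ have the same first $k$ symbols.*

*Proof.* Repeat the walk of $w$ periodically to obtain $(v_i)_{i\in\mathbb Z}$, indexed so that the edge $v_0\to v_1$ is outside $\gamma$. Let $[a,b]$ be a maximal interval of integers containing $0$ on which the $v_i$ are distinct. By maximality, $v_{a-1}=v_r$ and $v_{b+1}=v_s$ for some $r,s\in[a,b]$. So both stretches

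$$v_{a-1},\dots,v_r\qquad\text{and}\qquad v_s,\dots,v_{b+1}$$

are cycles. If $r\ge1$ or $s\le0$, one of them contains the edge $v_0\to v_1$. Otherwise $r<s$, so they have no common vertex and cannot both go round $\gamma$. In either case one of them is a bad cycle $c$.

The walk has at most $|w|$ different vertices, so $|c|\le|w|$. Rotate $w$ to begin where this stretch begins, obtaining $cu$. The first $k$ symbols of $(cu)^\infty$ and of $(uc)^\infty$ are the initial and final vertices of the stretch, which are equal. ∎

### Step 3. The measure $\mu_y$ is maximizing for every $F\in U$

Condition (3) is unchanged by adding a constant to $F$, so assume $\int F\,d\mu_y=0$. We show by induction on length that

$$F[w]\le0\quad\text{for every word }w .$$

If $w$ is not bad, and in particular if it is empty, then $F[w]=0$. If $w$ is bad, take $c$ and $u$ from the Lemma. Applying (2) twice with $m=k$, then (3), then the induction hypothesis, we get

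$$
\begin{aligned}
F[w]&=S_{|c|}F\big((cu)^\infty\big)+S_{|u|}F\big((uc)^\infty\big)\\
&\le F[c]+F[u]+2L(F)R_k\;<\;F[u]\;\le\;0 .
\end{aligned}
$$

This completes the induction.

Now (2) with $m=0$ gives $S_nF(x)\le L(F)R_0$ for all $x$ and $n$. For any invariant probability measure $\nu$, integration gives $n\int F\,d\nu\le L(F)R_0$ for all $n$. Hence $\int F\,d\nu\le0=\int F\,d\mu_y$.

### Step 4. Uniqueness

Let $F\in U$, let $\nu$ be maximizing for $F$, and let $h\in C_A$ be the indicator of a cylinder. Since $U$ is open, $F\pm th\in U$ for some $t>0$. By Step 3,

$$\int F\,d\nu=\int F\,d\mu_y\qquad\text{and}\qquad\int(F\pm th)\,d\nu\le\int(F\pm th)\,d\mu_y .$$

Thus $\int h\,d\nu=\int h\,d\mu_y$. The two measures agree on all cylinders, so $\nu=\mu_y$. Therefore $U\subset P_y$, and the Theorem is proved. ∎

## 3. Two complements

Neither of the following is needed for the proof above.

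### Condition (3) is also necessary

**Proposition.** *Assume $\liminf R_k/A_k=0$, and let $y=\gamma^\infty$ have least period $|\gamma|$. A function $F\in C_A$ lies in $P_y^\circ$ if and only if there is a $k\ge1$ for which $\gamma$ is a cycle and (3) holds.*

*Proof.* The openness of $U$ and Steps 2–4 use only that $\gamma$ is a cycle. This proves sufficiency.

Conversely, let $F\in P_y^\circ$. Choose $\varepsilon>0$ so that the closed ball of radius $\varepsilon(1+A_0)$ about $F$ lies in $P_y$. Choose $k\ge|\gamma|$ with $2L(F)R_k<\varepsilon A_k$. The $|\gamma|$ rotations of $\gamma$ are distinct, so $\gamma$ is a cycle for this $k$.

With $B$ as in Step 1, we have $F+\varepsilon A_k\mathbf 1_B\in P_y$. For a bad cycle $c$, comparing the integrals of this function against $\mu_{c^\infty}$ and $\mu_y$ gives

$$F[c]+\varepsilon A_k\le|c|\int F\,d\mu_y .$$

This implies (3). ∎

### The hypothesis does not require exponential decay

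Let $N_j=2^{3^j}$ for $j\ge0$. Put $A_n=N_j^{-2}$, where $j$ is least with $n\le N_j$. For $k=N_j$,

$$R_k\le\sum_{i>j}N_i^{-1}\le 2N_j^{-3}=\frac{2A_k}{N_j}.$$

So the Theorem applies, although $A_n=n^{-2}$ for infinitely many $n$.

Some condition beyond summability is needed: Jiang, Li and Sun [JLS] give a Dini modulus of continuity on the full two-shift for which the conclusion fails. Our hypothesis excludes $A_n=\theta^n$, so this note does not reprove Contreras' theorem.

## References

[B] J. Bochi, *Genericity of periodic maximization: proof of Contreras' theorem following Huang, Lian, Ma, Xu, and Zhang*, unpublished note, 2019.

[BQ] X. Bressaud and A. Quas, *Rate of approximation of minimizing measures*, Nonlinearity 20 (2007), 845–853.

[BZ] J. Bochi and Y. Zhang, *Ergodic optimization of prevalent super-continuous functions*, Int. Math. Res. Not. IMRN 2016, no. 19, 5988–6017.

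[C] G. Contreras, *Ground states are generically a periodic orbit*, Invent. Math. 205 (2016), 383–412.

[DLZ] J. Ding, Z. Li and Y. Zhang, *On the prevalence of the periodicity of maximizing measures*, arXiv:2303.00536.

[HKL] Z. Hao, I. Koval and Z. Li, *Prevalence of the periodicity of maximizing measures*, arXiv:2611.34744.

[HLMXZ] W. Huang, Z. Lian, X. Ma, L. Xu and Y. Zhang, *Ergodic optimization theory for a class of typical maps*, arXiv:1904.01915.

[JLS] Y. Jiang, Z. Li and Y. Sun, *Typical periodic optimization and freezing phase transition: Dini potentials and beyond*, arXiv:2610.31327.

[QS] A. Quas and J. Siefken, *Ergodic optimization of super-continuous functions on shift spaces*, Ergodic Theory Dynam. Systems 32 (2012), 2071–2082.

[YH] G. Yuan and B. R. Hunt, *Optimal orbits of hyperbolic systems*, Nonlinearity 12 (1999), 1207–1224.
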